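\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\sqf}{\operatorname{sf}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rhob}{\overline{\rho}}
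\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{Simultaneous indivisibility of class numbers\\ of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every prime $\ell>3$ we prove that infinitely many imaginary triquadratic fields have relative class number prime to~$\ell$, and we bound their number from below by a power of the discriminant. Equivalently, $\ell$ fails to divide the class numbers of four multiplicatively dependent imaginary quadratic fields at once, infinitely often. We deduce this from a general theorem on modular forms of half-integral weight, which converts the absence of certain Ramanujan-type congruences into multiplicative relations among the indices of the coefficients that are nonzero modulo~$\ell$.

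\medskip\noindent
\textbf{Class numbers $\cdot$ Ramanujan-type congruences $\cdot$ multiquadratic fields}

\noindent
\textbf{MSC Primary: 11R29 $\cdot$ MSC Secondary: 11E41, 11F33, 11F37}
\end{abstract}

\noindent
Class numbers of imaginary quadratic fields are expected to be prime to a given odd prime~$\ell$ with positive probability~\cite{CL}. One further expects different fields to behave independently, even when their discriminants satisfy a multiplicative relation. This second expectation governs the class numbers of multiquadratic fields, and it underlies Greenberg's conjecture on $\ell$-rational fields~\cite{Gre}.

For $\ell=3$ the density theorem of Davenport and Heilbronn~\cite{DH} leads to simultaneous results, such as Byeon's theorem on $\QQ(\sqrt D)$ and $\QQ(\sqrt{tD})$~\cite{Bye}. For general~$\ell$ the known theorems produce one field at a time. Hartung~\cite{Har} found infinitely many imaginary quadratic fields of class number prime to~$\ell$, and Kohnen and Ono~\cite{KO} found $\gg\sqrt X/\log X$ of them with discriminant up to~$X$. Local conditions were imposed by Bruinier~\cite{Bru}, Wiles~\cite{Wil15}, and Beckwith~\cite{Bec}; see~\cite{Hoa} for CM extensions. Beckwith, Raum, and Richter~\cite{BRR22,BRR24} linked such local conditions to Ramanujan-type congruences for Hurwitz class numbers.

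In this paper we treat dependent fields. Three distinct imaginary quadratic fields are always multiplicatively independent, so the first relation involves four. Four dependent fields are the imaginary quadratic subfields of an \emph{imaginary triquadratic field}~$K$, that is, of a totally complex Galois extension of~$\QQ$ with group $(\ZZ/2\ZZ)^3$. Up to powers of~$2$ and~$3$, the product of their class numbers is the relative class number $h^-(K)=h(K)/h(K^+)$, where $K^+$ is the maximal real subfield.

\begin{maintheorem}\label{thm:A}
Let $\ell>3$ be a prime. There are infinitely many imaginary triquadratic fields~$K$ with
\[
 h^-(K)\not\equiv0\pmod\ell .
\]
More precisely, given $\epsilon>0$, for all sufficiently large~$X$ at least $X^{1/12-\epsilon}$ such fields have discriminant at most~$X$.
\end{maintheorem}

We know of no earlier proof of the infinitude in Theorem~\ref{thm:A} for any $\ell>3$. The constructions of $\ell$-rational multiquadratic fields in~\cite{BM,Kop} use discriminants that are small in terms of~$\ell$, and hence yield finitely many fields for each~$\ell$.

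Our second result concerns pairs of fields with a given ratio~$t$. Any two fields of class number prime to~$\ell$ form such a pair for some~$t$. The point is that a single~$t$ can serve arbitrarily many pairs.

\begin{maintheorem}\label{thm:B}
Let $\ell>3$ be a prime. For infinitely many square-free integers $t>1$ there are at least $(\log t)^{1/3}$ square-free integers $d\ge1$ with
\[
 h\big(\QQ(\sqrt{-d})\big)\,h\big(\QQ(\sqrt{-td})\big)\not\equiv0\pmod\ell .
\]
\end{maintheorem}

Both theorems come from a statement about modular forms. A modular form~$f$ with integral Fourier coefficients $c(f;n)$ has a \emph{Ramanujan-type congruence} modulo~$\ell$ on $a\ZZ+b$ if $\ell$ divides $c(f;n)$ for every $n\in a\ZZ+b$. We write $\sqf(n)$ for the square-free part of a positive integer~$n$. By a \emph{square quadruple} we mean a set of four distinct square-free positive integers whose product is a square.

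\begin{maintheorem}\label{thm:C}
Let $\ell$ be a prime, and let $f$ be a holomorphic modular form of weight $k\in\frac12+\ZZ_{\ge0}$ for $\Ga_1(N)$, $4\mid N$, with integral Fourier coefficients. Suppose that $f$ has no Ramanujan-type congruence modulo~$\ell$ on $M^2\ZZ+Mb$ whenever $M>1$ is square-free and $\gcd(M,Nb)=1$. Set
\[
 S:=\big\{\sqf(n)\,:\,n\ge1,\ c(f;n)\not\equiv0\ (\mathrm{mod}\ \ell)\big\}.
\]
Then the following hold:
\begin{enumerate}[label=(\roman*)]
\item For infinitely many square-free $t>1$ there are at least $(\log t)^{1/3}$ elements $d\in S$ with $\sqf(td)\in S$.
\item Given $\epsilon>0$, for all sufficiently large~$Z$ the set $S$ contains at least $Z^{1/3-\epsilon}$ square quadruples with least common multiple at most~$Z$.
\end{enumerate}
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The primes contain no square quadruple. Thus even a lower bound of order $X/\log X$ in place of that of Kohnen and Ono would not by itself imply Theorem~\ref{thm:A}.
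\item Our results fall short of what the heuristics predict. We do not obtain a positive proportion of fields, we cannot prescribe~$t$ in Theorem~\ref{thm:B}, and we have no control over~$K^+$. In particular, we do not prove Greenberg's conjecture in degree~$8$.
\item The proof of Theorem~\ref{thm:C} uses its hypothesis for a set of moduli~$M$ of positive density. For class numbers, the hypothesis asks for fields that ramify at all primes dividing~$M$. Wiles's theorem~\cite{Wil15} excludes ramified primes congruent to~$1$ modulo~$\ell$, which leaves only a set of density zero. We therefore verify the hypothesis directly in Proposition~\ref{prop:nocong}.
\end{enumerate}
\end{mainremark}

The argument has three steps. First, we exclude the congruences in Theorem~\ref{thm:C} for the cube of the theta series. As in~\cite{Wil15}, we compare a trace formula with Galois representations. Our input is the construction, due to Ramakrishna~\cite{Ram} and Khare~\cite{Kha}, of a newform that is congruent to no other newform of its level.

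Second, we apply Sturm's bound to the product of the subseries of~$f$ on the progressions $M^2\ZZ+Mb$. For a positive proportion of~$M$ this gives $\gg M$ integers $n\ll M^2$ with $\ell\nmid c(f;Mn)$. This step combines the method of Kohnen and Ono with the action on square classes used by Radu~\cite{Rad} and in~\cite{BRR22}. A norm of subseries, in characteristic~$2$, also appears in~\cite{Mul}.

Third, we use a pigeonhole argument. Two indices $Mn$ and $M'n$ have ratio $MM'$ modulo squares. Only a small proportion of integers are products of two typical integers, as in Erd\H{o}s's multiplication table problem~\cite{Erd55}, so some ratio must be repeated. (For sets without such repetitions see~\cite{Erd38}.) The second step supplies indices of just the right order of magnitude for this, and we gain the missing constant factor by moving the small prime factors of~$n$ into~$M$.

Section~\ref{sec:prelim} collects the facts on modular forms and class numbers that we use. The three steps occupy Sections~\ref{sec:nocong}, \ref{sec:small}, and~\ref{sec:quad}, the last of which completes the proof of Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:final}.

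\section{Preliminaries}\label{sec:prelim}

We write $e(x)=\exp(2\pi ix)$, and $\tau$ is a variable in the upper half plane. Let $\theta(\tau)=\sum_{n\in\ZZ}e(n^2\tau)$, with multiplier~$\nu_\theta$. The space $\rmM_k(\Ga)$ consists of the holomorphic modular forms of weight~$k$ for~$\Ga$, with multiplier $\nu_\theta^{2k}$ when $k$ is not an integer. Besides $\Ga_0(M)$, $\Ga_1(M)$, and $\Ga(M)$ we use the group $\Ga^0(M)$ of matrices in $\SL(\ZZ)$ whose upper right entry is divisible by~$M$. Following~\cite{BRR22}, we put
\[
 \rmU_{a,b}\,f:=\sum_{n\equiv b\ (\mathrm{mod}\ a)}c(f;n)\,e(n\tau/a).
\]
As usual, $\varphi$ is Euler's function and $\sigma_1$ is the sum of divisors. We write $\Omega(n)$ for the number of prime factors of~$n$, counted with multiplicity.

\subsection{Results of Shimura and Sturm}

Let $f\in\rmM_k(\Ga_1(N))$ with $k\in\frac12+\ZZ_{\ge0}$ and $4\mid N$, and let $M$ be square-free and prime to~$N$. By Propositions~1.3 and~1.5 of~\cite{Shi}, and since $2k$ is odd, both $\rmU_{M,0}f$ and $\theta(M\tau)^{2k}$ have weight~$k$ and multiplier $\nu_\theta(\ga)^{2k}\big(\frac{4M}{d}\big)$ for $\ga=\begin{psmatrix}a&b\\c&d\end{psmatrix}\in\Ga_1(N)\cap\Ga_0(M)$. Hence
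\begin{equation}\label{eq:shimura}
 \frac{(\rmU_{M,0}f)(\tau)}{\theta(M\tau)^{2k}}\quad\text{is invariant under }\Ga_1(N)\cap\Ga_0(M).
\end{equation}

\begin{theorem}[Sturm~\cite{Stu}]\label{thm:sturm}
Let $\Ga\subseteq\SL(\ZZ)$ be a congruence subgroup containing $\begin{psmatrix}1&1\\0&1\end{psmatrix}$, and let $w\ge1$ be an integer. If $F\in\rmM_w(\Ga)$ has integral Fourier coefficients, not all divisible by the prime~$\ell$, then $\ell\nmid c(F;n)$ for some $n\le\frac{w}{12}[\SL(\ZZ):\Ga]$.
\end{theorem}

\subsection{Hurwitz class numbers}

Let $H(n)$ denote the Hurwitz class number. It vanishes for $n<0$ and for $n\equiv1,2\pmod4$. Gauss's formula for sums of three squares states that
\begin{equation}\label{eq:gauss}
 c(\theta^3;n)=12\big(H(4n)-2H(n)\big).
\end{equation}
Let $n\ge1$, and let $h$ and $w$ be the class number and the number of roots of unity of $\QQ(\sqrt{-n})$. By the class number formula for orders, $H(n)$ and $H(4n)$ are integral multiples of $2h/w$. Since $w\mid24$, it follows that
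\begin{equation}\label{eq:hdivides}
 h\big(\QQ(\sqrt{-n})\big)\ \text{ divides }\ c(\theta^3;n).
\end{equation}

\begin{theorem}[Beckwith--Raum--Richter, Theorem~B of~\cite{BRR22}]\label{thm:brr}
Let $\ell>3$ be a prime. If $H$ vanishes modulo~$\ell$ on $a\ZZ+b$, then it vanishes modulo~$\ell$ on $a\ZZ+bu^2$ for every integer~$u$ prime to~$a$.
\end{theorem}

\subsection{A trace formula}

Let $\mathcal N(L)$ be the set of normalized newforms of weight~$2$, level~$L$, and trivial character. For $g\in\mathcal N(L)$ let $\varepsilon(g)=\pm1$ be the sign of the functional equation of its $L$-function. The following case of the trace formula of Skoruppa and Zagier~\cite{SZ} is recorded in Section~2 of~\cite{Zub}.

\begin{theorem}\label{thm:trace}
If $L>1$ is square-free and $p\nmid2L$ is a prime, then
\[
 1+p+\sum_{g\in\mathcal N(L)}\varepsilon(g)\,c(g;p)=\frac12\sum_{r\in\ZZ}H(4Lp-L^2r^2).
\]
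\end{theorem}

Fix an embedding $\overline\QQ\hookrightarrow\overline\QQ_\ell$. It attaches to each $g\in\mathcal N(L)$ a semisimple representation $\rhob_g:G_\QQ\to\GL(\overline\FF_\ell)$ such that $\tr\rhob_g(\Frob_p)$ is the reduction of $c(g;p)$ for all primes $p\nmid\ell L$. If $L$ is square-free, the inertia group at any prime other than~$\ell$ acts unipotently in~$\rhob_g$.

\section{Excluding congruences at ramified primes}\label{sec:nocong}

In this section $\ell>3$ is a prime, and $M>1$ is square-free and prime to~$2\ell$. Proposition~\ref{prop:nocong} will show that $\theta^3$ satisfies the hypothesis of Theorem~\ref{thm:C}. Its proof needs a newform whose contribution to the trace formula cannot be cancelled modulo~$\ell$. For $\ell>5$ the next lemma follows by applying Theorem~1 of~\cite{Kha} to the representation constructed below. We repeat Ramakrishna's argument in order to include $\ell=5$.

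\begin{lemma}\label{la:isolated}
There are a square-free multiple~$L$ of~$2M$ with $\ell\nmid L$ and a surjective representation $\rhob:G_\QQ\to\GL(\FF_\ell)$ such that $\rhob_g\cong\rhob\otimes\overline\FF_\ell$ for exactly one $g\in\mathcal N(L)$.
\end{lemma}

\begin{proof}
\emph{The representation.}
Choose a prime $p_0\nmid2M\ell$ such that $A:=32Mp_0\not\equiv1\pmod\ell$. Let $\rhob$ be the representation on the $\ell$-torsion of the elliptic curve $y^2=x(x+1)(x+A)$. By Section~4.1 of~\cite{Ser}, this curve is semistable, its minimal discriminant is $2^{-8}A^2(A-1)^2$, and $\rhob$ is irreducible. The discriminant is prime to~$\ell$ and has valuation~$2$ at every prime dividing~$2M$. The theory of the Tate curve shows that inertia at these primes has image of order~$\ell$. Since $\rhob$ is irreducible and has surjective determinant, it is surjective. Let $L_0$ be the product of the primes other than~$\ell$ at which $\rhob$ ramifies. Then $2M\mid L_0$.

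Call a prime $q\nmid\ell L_0$ \emph{admissible} if $\rhob(\Frob_q)$ is conjugate to $\begin{psmatrix}2&0\\0&1\end{psmatrix}$. In that case $q\equiv2\pmod\ell$ and $\tr\rhob(\Frob_q)=q+1$ in~$\FF_\ell$. For a finite set~$Q$ of admissible primes put $L_Q:=L_0\prod_{q\in Q}q$. By modularity~\cite{Wil95,TW} and level lowering~\cite{Rib}, $\rhob$ arises from an element of $\mathcal N(L_0)$. By level raising~\cite{DT1,DT2}, it arises from an element of $\mathcal N(L_Q)$ for every~$Q$. It remains to choose~$Q$ so that this element is unique.

\emph{The deformation problem.}
Let $\cyc$ be the $\ell$-adic cyclotomic character. Consider the deformations of~$\rhob$ with determinant~$\cyc$ that are unramified outside $\ell L_Q$, flat at~$\ell$, minimally ramified at the primes dividing~$L_0$, and of the form $\begin{psmatrix}\cyc&*\\0&1\end{psmatrix}$ on the decomposition group $G_q$ for $q\in Q$. They are represented by a complete local Noetherian $\ZZ_\ell$-algebra~$R_Q$. The tangent space of $R_Q/\ell R_Q$ is a Selmer group $\Sel_Q\subseteq H^1(\QQ,W)$, where $W$ is the trace zero adjoint representation of~$\rhob$. The local conditions are as follows (see Sections~2.4 and~2.7 of~\cite{DDT}, and~\cite{Ram}).
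\begin{itemize}
\item At a prime $p\ne\ell$ outside~$Q$, the condition is the unramified subspace $H^1_{\mathrm{ur}}(G_p,W)$. It has dimension $\dim H^0(G_p,W)$.
\item At~$\ell$, it is the flat subspace. It has dimension $\dim H^0(G_\ell,W)+1$.
\item At an admissible prime~$q$ we have $W\cong\FF_\ell(1)\oplus\FF_\ell\oplus\FF_\ell(-1)$. As $q\not\equiv\pm1\pmod\ell$, the space $H^1(G_q,W)$ is the direct sum of the two lines $H^1(G_q,\FF_\ell(1))$ and $H^1_{\mathrm{ur}}(G_q,W)$. For $q\in Q$ the condition is the first of these lines. It has dimension $1=\dim H^0(G_q,W)$.
\end{itemize}
At the infinite place $H^1$ vanishes and $H^0$ has dimension~$1$. Neither $W$ nor $W(1)$ has global invariants. The Greenberg--Wiles formula (Section~2.3 of~\cite{DDT}) therefore shows that $\Sel_Q$ has the same dimension as the dual Selmer group $\Sel_Q^*\subseteq H^1(\QQ,W(1))$.

Every $g\in\mathcal N(L_Q)$ that gives rise to~$\rhob$ defines a $\ZZ_\ell$-algebra homomorphism $R_Q\to\overline\ZZ_\ell$, and this homomorphism determines~$g$. If $\Sel_Q=0$, then $R_Q$ is a quotient of~$\ZZ_\ell$ and $g$ is unique. It thus suffices to show that a nonzero $\Sel_Q$ can be made smaller by adding an admissible prime to~$Q$.

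\emph{Shrinking the Selmer group.}
We first check that
\begin{equation}\label{eq:h1}
 H^1\big(\GL(\FF_\ell),W\big)=H^1\big(\GL(\FF_\ell),W(1)\big)=0 .
\end{equation}
The central element~$2$ acts on $W(1)$ as $4\ne1$, which proves the second assertion. The first group embeds into the invariants of the diagonal torus in $H^1(U,W)$, where $U$ is generated by $u=\begin{psmatrix}1&1\\0&1\end{psmatrix}$. Since $(u-1)^{\ell-1}$ annihilates~$W$, we have $H^1(U,W)\cong\mathrm{Hom}\big(U,W/(u-1)W\big)$. The matrix $\begin{psmatrix}2&0\\0&1\end{psmatrix}$ acts on this line as $1/4\ne1$, and~\eqref{eq:h1} follows.

Let $\xi$ and $\xi^*$ be cocycles representing nonzero elements of $\Sel_Q$ and $\Sel_Q^*$. By~\eqref{eq:h1}, their restrictions to $\ker\rhob$ are nonzero equivariant homomorphisms. The modules $W$ and $W(1)$ are irreducible and not isomorphic, so $(\xi,\xi^*)$ maps $\ker\rhob$ onto $W\oplus W(1)$. Pick $\sigma\in G_\QQ$ with $\rhob(\sigma)=\begin{psmatrix}2&0\\0&1\end{psmatrix}$. It has the eigenvalue~$1$ on both $W$ and $W(1)$. After multiplying $\sigma$ on the left by an element of $\ker\rhob$, we may therefore assume that
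\[
 \xi(\sigma)\notin(\sigma-1)W\quad\text{and}\quad\xi^*(\sigma)\notin(\sigma-1)W(1).
\]
Chebotarev's theorem now provides an admissible prime $q\notin Q$ at which both $\xi$ and $\xi^*$ restrict to nonzero unramified classes.

Let $\eta\in\Sel_{Q\cup\{q\}}$. The local Tate pairings of $\eta$ with $\xi^*$ vanish away from~$q$, and hence also at~$q$ by global reciprocity. The restriction of $\xi^*$ spans $H^1_{\mathrm{ur}}(G_q,W(1))$, whose annihilator is $H^1_{\mathrm{ur}}(G_q,W)$. So the restriction of~$\eta$ lies on both of the lines described above, and it vanishes. Thus $\Sel_{Q\cup\{q\}}$ is a subspace of $\Sel_Q$ that does not contain the class of~$\xi$.
\end{proof}

\begin{proposition}\label{prop:nocong}
If $\gcd(b,M)=1$, then $\theta^3$ has no Ramanujan-type congruence modulo~$\ell$ on $M^2\ZZ+Mb$.
\end{proposition}

\begin{proof}
Suppose that it has one. By~\eqref{eq:gauss} we have $c(\theta^3;m)=12H(4m)$ for $m\equiv1,2\pmod4$. Hence $H(4m)\equiv0\pmod\ell$ if in addition $m\equiv Mb\pmod{M^2}$. These are congruences for~$H$ on two progressions of modulus $16M^2$. Theorem~\ref{thm:brr} extends them to
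\begin{equation}\label{eq:vanish}
 H(4m)\equiv0\pmod\ell
\end{equation}
for all multiples~$m$ of~$M$ that satisfy $m\equiv1,2\pmod4$ and $\big(\frac{m/M}{q}\big)=\big(\frac bq\big)$ for every prime $q\mid M$.

Take $L$ and $\rhob$ from Lemma~\ref{la:isolated}, and put $\delta_q:=\big(\frac{bL/M}{q}\big)$ for $q\mid M$. Let $p\nmid\ell L$ be a prime with $\big(\frac pq\big)=\delta_q$ for all $q\mid M$. The terms on the right hand side of Theorem~\ref{thm:trace} are $H(4m)$ with $m=Lp-(Lr/2)^2$. Since $Lp\equiv2\pmod4$, we have $m\equiv1,2\pmod4$. Further, $M\mid m$ and $m/M\equiv pL/M\pmod M$. So~\eqref{eq:vanish} applies to every term.

For $q\mid M$ let $\psi_q$ be the quadratic character of $G_\QQ$ of conductor~$q$. We have shown that the $\overline\FF_\ell$-valued class function
\begin{equation}\label{eq:classfunction}
 \prod_{q\mid M}(1+\delta_q\psi_q)\cdot\Big(1+\overline\chi_{\mathrm{cyc}}+\sum_{g\in\mathcal N(L)}\varepsilon(g)\tr\rhob_g\Big)
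\end{equation}
vanishes at $\Frob_p$ for the primes~$p$ just considered. At all other primes $p\nmid\ell L$ its first factor vanishes. By Chebotarev's theorem it is identically zero.

Expand~\eqref{eq:classfunction} as a linear combination of traces of irreducible representations over~$\overline\FF_\ell$. These traces are linearly independent, so the coefficient of $\tr\rhob$ is zero. The terms that contribute to it come from isomorphisms $\psi\otimes\rhob_g\cong\rhob\otimes\overline\FF_\ell$, where $\psi$ is a product of some of the~$\psi_q$. Inertia at each $q\mid M$ is unipotent in both $\rhob_g$ and~$\rhob$, which forces $\psi=1$. By Lemma~\ref{la:isolated} exactly one~$g$ then contributes, and the coefficient equals $\varepsilon(g)=\pm1$. This is a contradiction.
\end{proof}

\section{Small indivisible coefficients}\label{sec:small}

We next turn the absence of congruences into a quantitative statement. A single subseries $\rmU_{M^2,Mb}f$ is modular for a group of index about~$M^2$. Their product is modular for a group of index about~$M$, and this saves a factor of~$M$ on average over~$b$.

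\begin{proposition}\label{prop:norm}
Let $\ell$, $f$, $k$, and~$N$ be as in Theorem~\ref{thm:C}, and put $\mu:=[\SL(\ZZ):\Ga_1(N)]$. Let $M>1$ be square-free and prime to~$N$. For $b\in(\ZZ/M\ZZ)^\times$ let $n_b$ be the least positive integer $n\equiv b\pmod M$ with $\ell\nmid c(f;Mn)$. Then
\[
 \frac1{\varphi(M)}\sum_{b\in(\ZZ/M\ZZ)^\times}n_b\;\le\;\frac{k\mu}{12}\,M\sigma_1(M).
\]
\end{proposition}

\begin{proof}
Substituting $\tau/M$ for~$\tau$ in~\eqref{eq:shimura}, we see that
\[
 u(\tau):=\theta(\tau)^{-2k}\sum_{n\ge0}c(f;Mn)\,e(n\tau/M)
\]
is invariant under $\Ga_1(N)\cap\Ga^0(M)$. Put $T=\begin{psmatrix}1&1\\0&1\end{psmatrix}$ and
\[
 u_b:=\theta^{-2k}\,\rmU_{M^2,Mb}f=\frac1M\sum_{j\ (\mathrm{mod}\ M)}e(-bj/M)\,u\circ T^j .
\]
The group $\Ga':=\Ga_1(N)\cap\Ga(M)$ is normal in $\Ga_1(N)$, with quotient $\SL(\ZZ/M\ZZ)$. It fixes~$u$, and hence every~$u_b$. If $\ga\in\Ga_1(N)$ is congruent to $\begin{psmatrix}a&0\\0&a^{-1}\end{psmatrix}$ modulo~$M$, then $u\circ\ga=u$ and $T^{a^2j}\ga\equiv\ga T^j\pmod M$. Consequently,
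\[
 u_b\circ\ga=u_{a^2b},\qquad\text{while}\qquad u_b\circ T=e(b/M)\,u_b .
\]
Since $M>1$ is odd, the units modulo~$M$ sum to zero. The product $\prod_bu_b$ over all units is thus fixed by $\Ga'$, by~$T$, and by all such~$\ga$. These generate $\Ga_1(N)\cap\Ga_0(M)$, a subgroup of index $\mu\sigma_1(M)$ in $\SL(\ZZ)$.

Each $\rmU_{M^2,Mb}f$ is a linear combination of the functions $f\big((\tau+j)/M^2\big)$, so it is holomorphic at the cusps. As $\theta^4\in\rmM_2(\Ga_0(4))$, we conclude that
\[
 F:=\prod_{b\in(\ZZ/M\ZZ)^\times}\big(\rmU_{M^2,Mb}f\big)^4\;\in\;\rmM_{4k\varphi(M)}\big(\Ga_1(N)\cap\Ga_0(M)\big).
\]
The Fourier coefficients of~$F$ are integers, and the first one that is not divisible by~$\ell$ has index $4\sum_bn_b/M$. Theorem~\ref{thm:sturm} bounds this index by $4k\varphi(M)\mu\sigma_1(M)/12$.
\end{proof}

We will use the proposition in the following form.

\begin{lemma}\label{la:supply}
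Under the assumptions of Theorem~\ref{thm:C}, there are a constant $C>0$ and a set $\mathcal M$ of square-free integers of positive lower density such that every $M\in\mathcal M$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item We have $\Omega(M)\ge0.99\log\log M$.
\item There are at least $M/4$ positive integers $n\le CM^2$ with $\gcd(n,M)=1$ and $\sqf(Mn)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The square-free integers prime to~$N$ have positive density. Among them, the multiples of a prime $p\nmid N$ have relative density $1/(p+1)$. The mean value of $\log(M/\varphi(M))$ over these integers is therefore
\[
 \sum_{p\nmid N}\frac1{p+1}\log\frac p{p-1}\;\le\;\sum_{p\ge3}\frac1{p^2-1}\;<\;\frac14 .
\]
Hence more than half of them satisfy $\varphi(M)\ge M/2$. By the theorem of Hardy and Ramanujan, (i) fails only on a set of density zero. We let $\mathcal M$ consist of the square-free $M>1$ prime to~$N$ that satisfy~(i) and $\varphi(M)\ge M/2$.

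For $M\in\mathcal M$ we have $\sigma_1(M)\le M^2/\varphi(M)\le2M$. The integers $n_b$ in Proposition~\ref{prop:norm} are distinct, and at least $\varphi(M)/2\ge M/4$ of them do not exceed twice their average. This gives~(ii) with $C=k\mu/3$.
\end{proof}

\section{Square quadruples}\label{sec:quad}

From here on we use only the conclusion of Lemma~\ref{la:supply}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $0<\epsilon<\frac12$ and an integer $t_0\ge1$, and let $Y$ be large. Let $\mathcal A$ be the set of pairs $(M,n)$ with $M\in\mathcal M$, $Y^{1-\epsilon}<M\le Y$, and $n$ as in Lemma~\ref{la:supply}(ii). We give $(M,n)$ the weight $M^{-2}$. By partial summation, the total weight satisfies
\begin{equation}\label{eq:total}
 \mathcal W:=\sum_{(M,n)\in\mathcal A}\frac1{M^2}\;\ge\;\frac14\sum_{\substack{M\in\mathcal M\\ Y^{1-\epsilon}<M\le Y}}\frac1M\;\ge\;\delta\log Y
\end{equation}
for some $\delta>0$ that does not depend on~$Y$. Choose a square-free integer~$\Pi$, also independent of~$Y$, with
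\begin{equation}\label{eq:Pi}
 \frac{\delta\,\Pi}{3\varphi(\Pi)}\;\ge\;Ct_0+1 .
\end{equation}
Implied constants below may depend on $f$, $\ell$, $\epsilon$, $t_0$, and~$\Pi$.

\medskip\noindent
\emph{Step 1: Moving the small primes.}
For $(M,n)\in\mathcal A$ write $n=svx^2$, where $sv=\sqf(n)$, $s\mid\Pi$, $\gcd(v,\Pi)=1$, and $x\ge1$. Put $m:=Ms$. Then $m$ and $v$ are square-free and coprime, and $mv=\sqf(Mn)$ lies in~$S$. Let $w(m,v)$ be the total weight of the pairs in~$\mathcal A$ that lead to $(m,v)$. These numbers sum to~$\mathcal W$. If $w(m,v)>0$ and $Y$ is large, then
\begin{equation}\label{eq:ranges}
 Y^{1-\epsilon}<m\le\Pi Y,\qquad v\le CY^2,\qquad\Omega(m)\ge0.98\log\log Y .
\end{equation}

A pair that leads to $(m,v)$ is determined by $s$ and~$x$, and its weight is $s^2/m^2$. With $R:=Cm^2/v$, the inequality $n\le CM^2$ reads $s^3x^2\le R$. Summing over~$x$ gives
\[
 w(m,v)\;\le\;\frac{R^{1/2}}{m^2}\sum_{\substack{s\mid\Pi\\ s\le R^{1/3}}}s^{1/2}.
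\]
The sum over~$s$ is at most $R^{1/2}$, and it is also at most $\sum_{s\mid\Pi}s^{1/2}$. We obtain the two bounds
\begin{equation}\label{eq:wbounds}
 w(m,v)\le\frac Cv\qquad\text{and}\qquad w(m,v)\ll\frac1{m\sqrt v}.
\end{equation}
It is essential that the constant in the first bound does not involve~$\Pi$.

\medskip\noindent
\emph{Step 2: Elements of $S$ with a common factor.}
For large~$Y$, the sum of $1/v$ over all $v\le CY^2$ prime to~$\Pi$ is at most $3\frac{\varphi(\Pi)}\Pi\log Y$. The Cauchy--Schwarz inequality, together with~\eqref{eq:total} and~\eqref{eq:Pi}, yields
\begin{equation}\label{eq:cs}
\begin{aligned}
 \sum_{m,m',v}v\,w(m,v)\,w(m',v)
 &=\sum_vv\Big(\sum_mw(m,v)\Big)^2\\
 &\ge\frac{\Pi\,\mathcal W^2}{3\varphi(\Pi)\log Y}\;\ge\;(Ct_0+1)\,\mathcal W .
\end{aligned}
\end{equation}
Given~$m$, at most $t_0$ square-free integers~$m'$ satisfy $\sqf(mm')\le t_0$. By the first bound in~\eqref{eq:wbounds}, applied to $w(m',v)$, the terms with $\sqf(mm')\le t_0$ contribute at most $Ct_0\mathcal W$ to~\eqref{eq:cs}.

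Let $\mathcal T$ be the set of triples $(m,m',v)$ with $w(m,v)w(m',v)>0$ and $\sqf(mm')>t_0$. These triples contribute at least~$\mathcal W$. Write $r(P)$ for the number of triples in~$\mathcal T$ with $mm'=P$. The second bound in~\eqref{eq:wbounds} shows that
\begin{equation}\label{eq:rsum}
 \sum_P\frac{r(P)}P\;\gg\;\mathcal W\;\gg\;\log Y .
\end{equation}

\medskip\noindent
\emph{Step 3: There are few products.}
If $r(P)>0$, then $P$ is cube-free, its prime factors are at most~$\Pi Y$, and $\Omega(P)\ge1.96\log\log Y$ by~\eqref{eq:ranges}. Inserting the factor $2^{\Omega(P)-1.96\log\log Y}\ge1$, we find that
\[
 \sum_{r(P)>0}\frac1P\;\le\;(\log Y)^{-1.96\log2}\prod_{p\le\Pi Y}\Big(1+\frac2p+\frac4{p^2}\Big)\;\ll\;(\log Y)^{2-1.96\log2}\;\le\;(\log Y)^{0.65}.
\]
Since $0.65+\frac13<1$, the integers~$P$ with $r(P)\le4(\log Y)^{1/3}$ contribute $o(\log Y)$ to~\eqref{eq:rsum}. Let $\mathcal P$ be the set of~$P$ with $r(P)>4(\log Y)^{1/3}$. All of them exceed $Y^{2-2\epsilon}$, so for large~$Y$ we have
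\begin{equation}\label{eq:many}
 \sum_{P\in\mathcal P}r(P)\;\ge\;Y^{2-2\epsilon}.
\end{equation}
In particular, $\mathcal P$ is not empty.

\medskip\noindent
\emph{Step 4: Proof of} (i).
Let $P\in\mathcal P$, and write $P=g^2t$ with $t$ square-free. Then $t_0<t\le\Pi^2Y^2$. A triple $(m,m',v)\in\mathcal T$ with $mm'=P$ satisfies $\gcd(m,m')=g$. It gives rise to the two elements
\[
 d:=mv\qquad\text{and}\qquad\sqf(td)=m'v
\]
of~$S$. Since both $g$ and $v$ are prime to~$t$, we have $m=g\gcd(d,t)$. Thus $d$ determines the triple, and we obtain $r(P)$ distinct values of~$d$. For large~$Y$ we have $r(P)>4(\log Y)^{1/3}\ge(\log t)^{1/3}$. As $t_0$ was arbitrary, this proves~(i).

\medskip\noindent
\emph{Step 5: Proof of} (ii).
We keep the notation of Step~4. Interchanging $m$ and $m'$ interchanges $d$ and $\sqf(td)$. The values of~$d$ therefore form $r(P)/2$ disjoint pairs $\{d,\sqf(td)\}$, and the union of any two of these pairs is a square quadruple in~$S$. Fixing one pair and varying the other, we get $r(P)/2-1\ge r(P)/4$ distinct square quadruples. Each has least common multiple at most $P(CY^2)^2\le\Pi^2C^2Y^6$.

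A given quadruple arises in this way from $\ll Y^\epsilon$ values of $P=g^2t$. Indeed, $t$ is the square-free part of a product of two of its elements, which leaves three possibilities. Moreover, $g$ divides each of its elements, and these are $\ll Y^3$.

By~\eqref{eq:many}, we have found $\gg Y^{2-3\epsilon}$ square quadruples in~$S$. Define $Y$ by $Z=\Pi^2C^2Y^6$. Their number is then $\gg Z^{1/3-\epsilon/2}$, and hence at least $Z^{1/3-\epsilon}$ for large~$Z$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:final}

Let $\ell>3$ be a prime, and view $f=\theta^3$ as a modular form of weight~$\frac32$ for $\Ga_1(4\ell)$. By Proposition~\ref{prop:nocong} it satisfies the hypothesis of Theorem~\ref{thm:C}. By~\eqref{eq:hdivides}, the corresponding set~$S$ satisfies
\begin{equation}\label{eq:Sgood}
 \ell\nmid h\big(\QQ(\sqrt{-d})\big)\qquad\text{for all }d\in S .
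\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\{d_1,d_2,d_3,d_4\}\subset S$ be a square quadruple with least common multiple at most~$Z$. The classes of the $-d_i$ generate a subgroup of order~$8$ of $\QQ^\times/\QQ^{\times2}$, and they are its negative elements. Hence
\[
 K:=\QQ\big(\sqrt{-d_1},\sqrt{-d_2},\sqrt{-d_3}\big)
\]
is an imaginary triquadratic field, and its imaginary quadratic subfields are the four fields $K_i:=\QQ(\sqrt{-d_i})$. In particular, distinct quadruples give distinct fields.

The analytic formula for the relative class number (Theorem~4.17 of~\cite{Was}), applied to~$K$ and to each~$K_i$, gives
\[
 h^-(K)=Q_K\,w_K\prod_{i=1}^4\frac{h(K_i)}{w_{K_i}} .
\]
Here $Q_K\in\{1,2\}$ is the unit index, and $w$ denotes the number of roots of unity, which divides~$24$ for any multiquadratic field. Since $\ell>3$, we conclude from~\eqref{eq:Sgood} that $\ell\nmid h^-(K)$.

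The discriminant of~$K$ is the product of the discriminants of its seven quadratic subfields. A prime that divides some~$d_i$ divides exactly four of the seven square-free radicands. The discriminant is therefore at most $4^7Z^4$. We finish the proof by applying Theorem~\ref{thm:C}(ii) with $Z=(X/4^7)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\QQ(\sqrt{-td})=\QQ\big(\sqrt{-\sqf(td)}\big)$, the claim follows from Theorem~\ref{thm:C}(i) and~\eqref{eq:Sgood}.
\end{proof}

\end{document}
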